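\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\BSD}{\operatorname{BSD}}
\newcommand{\tors}{{\operatorname{tors}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

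\begin{document}

\title[Reciprocity and BSD]{A Reciprocity Law and the Birch and
Swinnerton-Dyer Formula for Conductor below 5000}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz and Miller finished the proof of the Birch and Swinnerton-Dyer formula
for elliptic curves over $\Q$ of analytic rank at most one and conductor below
$5000$. They developed a theory of second isogeny descents and applied it, by
computer, to the eleven isogeny classes left open by earlier work. We replace
both the theory and the computation by one application of the reciprocity law
to the number $1-\sqrt[\ell]{4/3}$, for $\ell=5,7$. The argument uses no
equation for any of the curves. It ends in seven congruences which can be
checked by hand.
\end{abstract}

\maketitle
\renewcommand{\arraystretch}{1.3}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and let $r$ be its analytic rank, the
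order of $L(E/\Q,s)$ at $s=1$. When $r\le1$, modularity and the theorems of
Gross, Zagier and Kolyvagin \cite{Wiles,BCDT,GZ,Kolyvagin} show that $E(\Q)$
has rank $r$ and that the Shafarevich-Tate group $\Sha(E/\Q)$ is finite. What
then remains of the conjecture of Birch and Swinnerton-Dyer is a formula for
the order of this group. For a prime $\ell$, write $\BSD(E,\ell)$ for the
assertion that the predicted order is a positive rational number with the same
$\ell$-adic valuation as the true order. One way to approach this assertion is
through the Selmer group and the exact sequence
\begin{equation}\label{Kummer}
0\to E(\Q)/\ell E(\Q)\to\Sel^{(\ell)}(E/\Q)\to\Sha(E/\Q)[\ell]\to0\,.
\end{equation}

Suppose that $E$ has a rational point of order $\ell$. Descent by
$\ell$-isogeny maps $\Sel^{(\ell)}(E/\Q)$ into an explicit finite subgroup of
$\Q^\times/\Q^{\times\ell}$. The hard part is to decide which elements of that
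subgroup are in the image. We show that there is a simple obstruction to $x$
and $1-x$ both being in the image. Taking $x=4/3$, we obtain a short proof of
the following theorem of Creutz and Miller \cite[Theorem 1.1]{CM}.

\begin{Theorem}\label{Main}
Every elliptic curve $E/\Q$ of conductor $N<5000$ and analytic rank $r\le1$
satisfies the full Birch and Swinnerton-Dyer conjecture. That is, $E(\Q)$ has
rank $r$, the group $\Sha(E/\Q)$ is finite, and
\[
\frac{L^{(r)}(E/\Q,1)}{r!}=
\frac{\Omega(E)\cdot\prod_pc_p\cdot\Reg(E(\Q))\cdot\#\Sha(E/\Q)}
{(\#E(\Q)_\tors)^2}\,.
\]
Here $\Omega(E)$ is the volume of $E(\R)$ for a N\'eron differential, the $c_p$
are the Tamagawa numbers and $\Reg$ is the regulator.
\end{Theorem}

Our starting point is the same as in \cite{CM}. Earlier work
\cite{FisherJEMS,GJPST,Miller,MillerStoll} established $\BSD(E,\ell)$ in this
range for all but the eleven pairs in Table~\ref{cases}, where isogeny classes
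carry Cremona's labels \cite{Cremona}. We quote that result as
Theorem~\ref{Earlier}. The contribution of \cite{CM} is the treatment of these
eleven pairs, and this is what we prove afresh, using no result of that paper.

\begin{table}[ht]
\caption{The eleven pairs. The conductor is $6pq$, except that it is $6pq^2$
when $q=5$.}\label{cases}
\begin{tabular}{|lrrr|lrrr|}\hline
$E$ & $\ell$ & $p$ & $q$ & $E$ & $\ell$ & $p$ & $q$\\\hline
546f  & 7 & 7  & 13 & 1938j  & 5 & 17 & 19\\
570l  & 5 & 5  & 19 & 1950y  & 5 & 13 & 5\\
858k  & 7 & 11 & 13 & 2370m  & 5 & 5  & 79\\
870i  & 5 & 5  & 29 & 2550be & 5 & 17 & 5\\
1050o & 5 & 7  & 5  & 3270h  & 5 & 5  & 109\\
1230k & 7 & 5  & 41 & &&&\\\hline
\end{tabular}
\end{table}

All eleven cases follow from one statement.

\begin{Theorem}\label{Bound}
Let $(\ell,q)$ be one of
\[ (5,5),\ (5,19),\ (5,29),\ (5,79),\ (5,109),\ (7,13),\ (7,41)\,. \]
Let $S$ be a finite set of primes, none congruent to $\pm1$ modulo $\ell$, with
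$2,3\in S$ and $q\notin S$. Let $E/\Q$ be an elliptic curve such that
\begin{enumerate}
\item $E$ has multiplicative reduction at the primes in $S$ and good reduction
outside $S\cup\{q\}$, and
\item $E$ has a rational point $P$ of order $\ell$, and $\langle P\rangle$ is
its only Galois stable subgroup of order $\ell$.
\end{enumerate}
Then $\dim_{\F_\ell}\Sel^{(\ell)}(E/\Q)\le\#S-1$.
\end{Theorem}

A first descent gives the bound $\#S$. For the curves in Table~\ref{cases},
saving one dimension is enough, because $\Sha(E/\Q)[\ell]$ has even dimension.
A parity argument of this kind is also used in \cite{CM}.

We compare this with the other known approaches. The proof in \cite{CM}
parametrizes coverings of a genus one curve in $\mathbb P^{\ell-1}$ by elements
of an \'etale algebra. For each pair it then needs equations for such a curve,
the class group and $S$-units of a field of degree $\ell$, and the images of
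$p$-adic points. None of these appears below. Fisher
\cite[Section 2.5]{FisherCTP} had treated the pair (570l,\,5) with the
Cassels-Tate pairing. Wuthrich's work on Kato's Euler system \cite{Wuthrich}
applies at odd primes of semistable reduction, which leaves out the three pairs
with $q=5$. A recent preprint \cite{OpenAI} announces the formula for all
curves of analytic rank at most one. We do not rely on these much deeper
results. The proof of Theorem~\ref{Bound} needs only class field theory and
standard facts about elliptic curves over local fields.

\begin{Remark}
Several ingredients have precedents. The first descent in Section~\ref{First}
is essentially that of Fisher \cite{FisherJEMS} and of Miller and Stoll
\cite{MillerStoll}. The work closest to Section~\ref{Reciprocity} is that of
van Beek and Fisher \cite{vBF}. They reduce the Cassels-Tate pairing on an
isogeny Selmer group to a norm equation, and form products
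$\prod_j\sigma^j(\alpha)^j$ from its solution $\alpha$. Such products also
occur in Sharifi's work on Massey products \cite{Sharifi}. Our point is that
for the curves at hand one can use the norm equation behind the Steinberg
relation, $N(1-\sqrt[\ell]{x})=1-x$, which comes already solved, and that only
one prime then contributes. The resulting product is the cyclic quantum
dilogarithm. Its Galois properties and its reductions to finite fields were
studied by Calegari, Garoufalidis and Zagier \cite{CGZ}.
\end{Remark}

\subsection{Organization}
Section~\ref{First} embeds the Selmer group in the subgroup of
$\Q^\times/\Q^{\times\ell}$ generated by $S$. Section~\ref{Reciprocity} shows
that if the image contains $4/3$ and $-1/3$, then a certain symbol at $q$
vanishes. Section~\ref{Symbol} shows that it does not vanish. The two theorems
are deduced in Section~\ref{Examples}, which ends with two examples.

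\subsection{Notation}
In Sections \ref{First}--\ref{Symbol}, the data $\ell,q,S,E,P$ are as in
Theorem~\ref{Bound}. We write $G_L$ for the absolute Galois group of a field
$L$. Fix an embedding $\bar\Q\subset\bar\Q_q$ and a primitive $\ell$-th root of
unity $\zeta$, and put $K=\Q(\zeta)$ and $k=\Q_q(\zeta)$.

A \emph{character over $L$} is an element $\chi$ of $\HH^1(L,\Z/\ell\Z)$. If
$L$ is a local field and $b\in L^\times$, then $(\chi,b)_L\in\Z/\ell\Z$ denotes
the invariant of $\chi\cup b\in\Br(L)[\ell]$. This is the value of $\chi$ on
the Artin symbol of $b$ \cite[XIV, \S1]{Serre}. In particular the symbol is
bilinear, and $\chi$ is unramified if and only if $(\chi,\cdot)_L$ vanishes on
units. Passing to a finite extension multiplies the symbol by the degree. For
$\chi$ and $b$ defined over a number field, the reciprocity law says that the
local symbols sum to zero.

\section{The First Descent}\label{First}

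Let $e_\ell$ be the Weil pairing. The maps $\iota(a)=aP$ and
$\pi(R)=e_\ell(P,R)$ form an exact sequence
$0\to\Z/\ell\Z\to E[\ell]\to\mu_\ell\to0$. For any field $L\supset\Q$ this
gives an exact sequence
\begin{equation}\label{LES}
\mu_\ell(L)\To\HH^1(L,\Z/\ell\Z)\stackrel{\iota}{\To}\HH^1(L,E[\ell])
\stackrel{\pi}{\To}L^\times/L^{\times\ell}\,.
\end{equation}
For a local field $L$, let $W_L$ be the kernel of
$\HH^1(L,E[\ell])\to\HH^1(L,E)$. A Selmer class restricts to an element of
$W_L$ for every such $L$. By Tate's local duality \cite[I, \S3]{Milne}, $W_L$
is isotropic for the cup product defined by $e_\ell$. Since
$e_\ell(\iota(a),R)=\pi(R)^a$, it follows that
\begin{equation}\label{Orth}
(\chi,\pi\eta)_L=0\qquad\text{whenever $\iota\chi\in W_L$ and $\eta\in W_L$.}
\end{equation}

\begin{Lemma}\label{Local}
Let $L$ be a finite extension of $\Q_p$, and let $\chi$ be a character over $L$
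with $\iota\chi\in W_L$.
\begin{enumerate}
\item If $E$ has good reduction at $p$, then $\chi$ is unramified.
\item If $E$ has split multiplicative reduction at $p$ and
$p\not\equiv1\bmod\ell$, then $\chi=0$. This applies to every $p\in S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By hypothesis there is an $R\in E(\bar\Q_p)$ with
\[ \chi(\sigma)P=\sigma R-R\qquad\text{for all }\sigma\in G_L\,. \]
Since $\ell$ is odd, the kernel of reduction in $E(\Q_p)$ has no point of order
$\ell$, even when $p=\ell$ \cite[VII.3]{Silverman}. So in case (1) the
reduction of $P$ has order $\ell$. For $\sigma$ in the inertia group,
$\sigma R-R$ reduces to zero, and hence $\chi(\sigma)=0$.

In case (2) we have Tate's uniformization
$E(\bar\Q_p)\simeq\bar\Q_p^\times/t^\Z$. The valuation induces a Galois
invariant homomorphism $\nu:E(\bar\Q_p)\to\Q/\ord_p(t)\Z$, whose kernel meets
$E[\ell]$ in $\mu_\ell$. As $\mu_\ell(\Q_p)=1$, the element $\nu(P)$ has order
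$\ell$. Now $\chi(\sigma)\nu(P)=\nu(\sigma R)-\nu(R)=0$ gives $\chi=0$.

Finally, suppose the reduction at some $p\in S$ were nonsplit. Then $c_p\le2$,
so $P$ would reduce to a nonsingular point of order $\ell$. There are $p+1$
nonsingular points over $\F_p$, and $\ell\nmid p+1$, a contradiction.
\end{proof}

Choose $T\in E[\ell]$ with $\pi(T)=\zeta$, and define a character $\beta$ over
$K$ by
\[ \sigma T-T=\beta(\sigma)P\qquad(\sigma\in G_K)\,. \]
It cuts out the extension $\Q(E[\ell])/K$. If $g\in G_\Q$ sends $\zeta$ to
$\zeta^c$, then $g^{-1}T\equiv c^{-1}T$ modulo $\langle P\rangle$, and so
\begin{equation}\label{Twist}
\beta(g\sigma g^{-1})=c^{-1}\beta(\sigma)\,.
\end{equation}

\begin{Lemma}\label{Ramified}
The restriction of $\beta$ to $G_k$ is ramified, and $\ell\nmid c_q$.
\end{Lemma}

\begin{proof}
If $\beta$ were zero, $G_\Q$ would act on $E[\ell]$ through a group of order
prime to $\ell$. Then $\langle P\rangle$ would have a stable complement,
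contrary to hypothesis. Since $\iota\beta=0$, Lemma~\ref{Local} shows that
$\beta$ is unramified at all primes not above $q$. The field $K$ is totally
complex of class number one, so $\beta$ ramifies at some prime above $q$. By
\eqref{Twist} it ramifies at all of them.

If $\ell\mid c_q$, then $c_q>4$, so $E$ has split multiplicative reduction at
$q$ \cite[VII.6.1]{Silverman}. Lemma~\ref{Local}(2) would then make $\beta$
vanish on $G_k$.
\end{proof}

\begin{Proposition}\label{Embed}
The map $\pi$ embeds $\Sel^{(\ell)}(E/\Q)$ in the subgroup of
$\Q^\times/\Q^{\times\ell}$ generated by $S$.
\end{Proposition}

\begin{proof}
Let $\xi$ be a Selmer class, and let $p\notin S$. The group
$\HH^1(\Q_p^{nr}/\Q_p,E(\Q_p^{nr}))$ has order $c_p$ \cite[I.3.8]{Milne}. This
is prime to $\ell$, by Lemma~\ref{Ramified} if $p=q$ and by good reduction
otherwise. Hence a nonzero unramified character $\psi$ over $\Q_p$ has
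$\iota\psi\in W_{\Q_p}$. By \eqref{Orth} we get $(\psi,\pi\xi)_{\Q_p}=0$, which
says that $\ell\mid\ord_p(\pi\xi)$. As $-1$ is an $\ell$-th power, $\pi\xi$
lies in the subgroup generated by $S$.

If $\pi\xi=1$, then $\xi=\iota\chi$ for a character $\chi$ over $\Q$. By
Lemma~\ref{Local}, $\chi$ is unramified outside $q$ and trivial over $\Q_2$.
View it as a Dirichlet character of $q$-power conductor. If $q\ne\ell$, then
$\ell\nmid q(q-1)$, so $\chi=0$. If $q=\ell=5$, then $\chi$ factors through
$(\Z/25\Z)^\times$. This group is generated by $2$, so again $\chi=0$.
\end{proof}

\section{The Reciprocity Law}\label{Reciprocity}

Put $x=4/3$. Both $x$ and $1-x=-1/3$ are units outside $S$. Moreover
$x=\theta^\ell$ for some $\theta\in\Z_q^\times$. For $q\ne\ell$ this holds
because $\ell\nmid q(q-1)$. For $q=\ell=5$ it holds because
$4/3\equiv3^5\bmod25$, and then $\theta\equiv3\bmod5$. Set $m=(\ell-1)/2$ and
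\[ D=\prod_{j=-m}^{m}(1-\zeta^j\theta)^j\in k^\times\,. \]
The numbers $1-\zeta^j\theta$ are integral outside $S$ and have product $1-x$.
So they are units outside $S$, and $D$ is a unit of $k$.

\begin{Proposition}\label{Vanish}
If $x$ and $1-x$ both lie in $\pi(\Sel^{(\ell)}(E/\Q))$, then $(\beta,D)_k=0$.
\end{Proposition}

\begin{proof}
Let $\xi,\eta$ be Selmer classes with $\pi\xi=x$ and $\pi\eta=1-x$. For
$-m\le j\le m$ let $F_j=\Q(\zeta^j\theta)$, and write $F=F_0$. Each $F_j$ has
degree $\ell$, so $\mu_\ell(F_j)=1$. Since $x$ is an $\ell$-th power in $F_j$,
the sequence \eqref{LES} gives a unique character $\chi_j$ over $F_j$ with
$\iota\chi_j=\xi|_{F_j}$. By uniqueness, the isomorphism $F\to F_j$ sending
$\theta$ to $\zeta^j\theta$ carries $\chi_0$ to $\chi_j$.

We first compare these characters over $k$, which contains every $F_j$. Since
$\pi:E[\ell]\to\mu_\ell$ is onto, $\xi$ can be represented by a cocycle with
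$\pi(\xi_\sigma)=\sigma\theta/\theta$. The cohomologous cocycle
$\xi_\sigma+j(\sigma T-T)$ has image $\sigma(\zeta^j\theta)/\zeta^j\theta$
under $\pi$. On $G_{F_j}$ it therefore takes values in $\langle P\rangle$, and
so equals $\chi_j(\sigma)P$. Hence
\begin{equation}\label{Shift}
\chi_j=\chi_0+j\beta\qquad\text{on }G_k\,.
\end{equation}

Now apply the reciprocity law over $F$ to $\chi_0$ and $1-\theta$. At a place
above $S$, the character $\chi_0$ is trivial by Lemma~\ref{Local}(2). At a
finite place not above $S\cup\{q\}$, it is unramified by Lemma~\ref{Local}(1),
and $1-\theta$ is a unit. The infinite places contribute nothing as $\ell$ is
odd. We are left with
\[ \sum_{w\mid q}(\chi_0,1-\theta)_{F_w}=0\,. \]
Each $w\mid q$ is induced by exactly $[F_w:\Q_q]$ of the $\ell$ embeddings
$F\to k$, $\theta\mapsto\zeta^j\theta$, and each of these multiplies the symbol
by $[k:F_w]$. So multiplying the last equation by $[k:\Q_q]$ and using
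\eqref{Shift} gives
\[
0=\sum_{j=-m}^m(\chi_0+j\beta,\,1-\zeta^j\theta)_k
 =(\chi_0,1-x)_k+(\beta,D)_k\,.
\]
The first term on the right is $(\chi_0,\pi\eta)_k$, which is zero by
\eqref{Orth}.
\end{proof}

\section{Computing the Symbol}\label{Symbol}

\begin{Proposition}\label{Nonzero}
For each of the seven pairs $(\ell,q)$, and a suitable choice of $\zeta$, we
have $(\beta,D)_k\ne0$.
\end{Proposition}

The proof occupies this section. About $\beta$ we use only that it is ramified
over $k$ and satisfies \eqref{Twist}. This is why no equation for $E$ is
needed.

\subsection{The case $q\ne\ell$}
Here $q\equiv-1\bmod\ell$, so $k$ is the unramified quadratic extension of
$\Q_q$. The group
$\OO_k^\times/\OO_k^{\times\ell}\simeq\F_{q^2}^\times/\F_{q^2}^{\times\ell}$
has order $\ell$, and $(\beta,\cdot)_k$ is nonzero on it by
Lemma~\ref{Ramified}. So we must show that $D$ is not an $\ell$-th power in
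$\F_{q^2}$.

We work in $\Gamma=\F_{q^2}^\times/\F_q^\times$, a group of order $q+1=\ell n$
in which $\zeta$ has order $\ell$. The conjugate elements $1-\zeta^j\theta$ and
$1-\zeta^{-j}\theta$ are inverse to each other in $\Gamma$. Thus $D=u^2$ in
$\Gamma$, where
\[ u=\prod_{j=1}^m(1-\zeta^j\theta)^j\,. \]
If $D$ were an $\ell$-th power, then $u^{2n}$ would be trivial in $\Gamma$.

Let $\tau=\zeta+\zeta^{-1}\in\F_q$. By the choice of $\zeta$, we can take
$\tau$ to be any root of $X^2+X-1$ if $\ell=5$, or of $X^3+X^2-2X-1$ if
$\ell=7$. For $a\in\F_q$ write $[a]$ for the class of $a+\zeta$ in $\Gamma$.
From $\zeta^2=\tau\zeta-1$ we get
\begin{equation}\label{Law}
[a][b]=\left[\frac{ab-1}{a+b+\tau}\right],
\end{equation}
the product being trivial when the denominator is zero. In particular
$[0]=\zeta$, $[-\tau]=\zeta^{-1}$ and $[-1]^2=\zeta$. Also $[1]=\zeta^{m+1}$,
because $1+\zeta=\zeta^{m+1}(\zeta^m+\zeta^{-m})$.

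Table~\ref{residues} records the calculation. In it, $\theta$ is the unique
solution of $3\theta^\ell=4$ in $\F_q$.

\begin{table}[ht]
\caption{The element $u^n$ of $\Gamma$.}\label{residues}
\begin{tabular}{|rr|rr|l|c|r|c|}\hline
$\ell$ & $q$ & $\tau$ & $\theta$ & $1-\zeta^j\theta$, $1\le j\le m$
 & $u$ & $n$ & $u^n$\\\hline
5 & 19  & 4    & 13 & $[16],\ [-1]$       & $[-1]$ & 4  & $\zeta^2$\\
5 & 29  & 5    & 3  & $[19],\ [21]$       & $[-5]$ & 6  & $\zeta^4$\\
5 & 79  & 29   & 48 & $[51],\ [-1]$       & $[-1]$ & 16 & $\zeta^3$\\
5 & 109 & 10   & 29 & $[15],\ [45]$       & $[25]$ & 22 & $\zeta^3$\\
7 & 13  & 7    & 10 & $[9],\ [3],\ [6]$   & $[2]$  & 2  & $\zeta^3$\\
7 & 41  & $-4$ & 28 & $[19],\ [16],\ [7]$ & $[24]$ & 6  & $\zeta$\\\hline
\end{tabular}
\end{table}

The last column is obtained as follows.
\begin{itemize}
\item For $q=19$ and $q=79$ we have $u^2=\zeta$. For $q=29$ we have
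$u=\zeta^{-1}$.
\item For $q=109$ the powers $u^2,u^4,u^8,u^{16}$ are $[54],[9],[34],[19]$.
Hence $u^{20}=[-7]$ and $u^{22}=[1]$.
\item For $q=13$ we have $u^2=[5]$, the class of $\zeta^3=9\zeta-7$.
\item For $q=41$ the powers $u^2,u^4,u^6$ are $[14],[3],[0]$.
\end{itemize}
In every row $u^n$ has order $\ell$, so $u^{2n}\ne1$, as required.

\subsection{The case $q=\ell=5$}
Let $\lambda=\zeta-1$ and $U_i=1+\lambda^i\OO_k$. Then $5\OO_k=\lambda^4\OO_k$
and $\OO_k^\times=\mu_4\times U_1$. Each quotient $U_i/U_{i+1}$ with $i\ge1$
has order $5$, and $U_6=U_2^5$. The homomorphism $f=(\beta,\cdot)_k$ is nonzero
on units by Lemma~\ref{Ramified}. So there is a largest $i$ with $f(U_i)\ne0$,
and $1\le i\le5$.

Let $g$ be the automorphism $\zeta\mapsto\zeta^2$ of $k$. By \eqref{Twist} and
the equivariance of the Artin map, $f(gb)=3f(b)$ for all $b\in k^\times$. On
the other hand $g\lambda\equiv2\lambda\bmod\lambda^2$, so $g$ acts on
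$U_i/U_{i+1}$ as multiplication by $2^i$. Hence $2^i\equiv3\bmod5$, which
forces $i=3$. It follows that $f$ is nonzero on every element of
$U_3\setminus U_4$.

Since $\theta\equiv3$, we have $1-\zeta^j\theta\equiv3(2-\zeta^j)\bmod5$. The
exponents in $D$ sum to zero, so modulo $\lambda^4$ we find
\begin{equation}\label{Wild}
\begin{aligned}
D&\equiv\frac{(2-\zeta)(2-\zeta^2)^2}{(2-\zeta^{-1})(2-\zeta^{-2})^2}
\equiv\frac{(1-\lambda)(1-2\lambda-\lambda^2)^2}
{(1+\lambda-\lambda^2+\lambda^3)(1+2\lambda+2\lambda^2-\lambda^3)^2}\\
&\equiv\frac{1+\lambda^2+2\lambda^3}{1+\lambda^2+\lambda^3}
\equiv1+\lambda^3\,.
\end{aligned}
\end{equation}
Thus $D\in U_3\setminus U_4$ and $f(D)\ne0$. This completes the proof of
Proposition~\ref{Nonzero}.\qed

\section{Proofs of the Theorems and Examples}\label{Examples}

\subsection{Proof of Theorem \ref{Bound}}
By Proposition~\ref{Embed}, $\pi$ embeds the Selmer group in the subgroup of
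$\Q^\times/\Q^{\times\ell}$ generated by $S$. That subgroup has dimension $\#S$
and contains $4/3$ and $-1/3$. By Propositions \ref{Vanish} and \ref{Nonzero},
these two elements are not both in the image.\qed

\subsection{Proof of Theorem \ref{Main}}
The assertions on the rank and on finiteness were recalled in the introduction.
It remains to prove $\BSD(E,\ell)$ for every prime $\ell$. We use the following
earlier result.

\begin{Theorem}[{\cite[Theorem 1.2]{Miller}; see also
\cite[Section 9]{MillerStoll}}]\label{Earlier}
Let $E/\Q$ have conductor below $5000$ and analytic rank at most one, and let
$\ell$ be a prime. Then $\BSD(E,\ell)$ holds, except possibly when the isogeny
class of $E$ and the prime $\ell$ form one of the pairs in Table~\ref{cases}.
\end{Theorem}

\begin{Remark}
Theorem~\ref{Earlier} rests on machine computation. As in \cite{CM}, it is
taken from the literature and not reproved. It should be read together with
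\cite[Section 5]{LW}, where an error in a Heegner index bound of \cite{GJPST}
is identified and additional descents are supplied. See also the introduction
of \cite{MN} for reservations about such bounds when $E[\ell]$ is reducible. No
bound of this kind enters our treatment of the eleven pairs.
\end{Remark}

Consider a pair in Table~\ref{cases}. Since $\BSD(E,\ell)$ depends only on the
isogeny class \cite{CasselsVIII}, we may take $E$ to be the optimal curve.
Cremona's tables \cite{Cremona} record that $E$ has a rational point of order
$\ell$ and only one rational $\ell$-isogeny, that $L(E/\Q,1)\ne0$, and that the
predicted order of $\Sha(E/\Q)$ is $1$. So we must show that
$\Sha(E/\Q)[\ell]=0$.

Take $p$ and $q$ from Table~\ref{cases}, and let $S=\{2,3,p\}$. Each prime in
$S$ divides the conductor exactly once, and none is congruent to $\pm1$ modulo
$\ell$. The only other bad prime is $q$. Theorem~\ref{Bound} therefore gives
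$\dim\Sel^{(\ell)}(E/\Q)\le2$. The torsion point makes $E(\Q)/\ell E(\Q)$
nonzero, so $\dim\Sha(E/\Q)[\ell]\le1$ by \eqref{Kummer}. The finite group
$\Sha(E/\Q)$ carries a nondegenerate alternating pairing \cite{CasselsIV}, so
this dimension is even. Hence it is zero.\qed

\subsection{The pair $(1950y,5)$}
This pair and the next are the two whose second descents are displayed in
\cite{CM}. Here $S=\{2,3,13\}$ and $q=5$, and the only calculation required is
\eqref{Wild}. The prime $13$ plays no part in it, so the same congruence
settles 1050o and 2550be.

\subsection{The pair $(1230k,7)$}
Here $S=\{2,3,5\}$ and $q=41$. We write out the last row of
Table~\ref{residues}. Modulo $41$ we have $\theta=-13$, $\zeta^2=-4\zeta-1$ and
$\zeta^3=15\zeta+4$. The elements $1-\zeta^j\theta$ for $j=1,2,3$ are therefore
\[ 1+13\zeta,\qquad -12-11\zeta,\qquad 12-10\zeta\,, \]
with classes $[19]$, $[16]$ and $[7]$. By \eqref{Law},
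\[ u=[19][16]^2[7]^3=[19][34][21]=[14][21]=[24]\,, \]
and $u^6=u^2u^4=[14][3]=[0]=\zeta$. This gives $\Sha(E/\Q)[7]=0$ for the curve
1230k1.

\begin{thebibliography}{99}

\bibitem{vBF} M. van Beek and T. Fisher, \emph{Computing the Cassels-Tate
pairing on $3$-isogeny Selmer groups via cubic norm equations}, Acta Arith.
\textbf{185} (2018), 367--396.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the
modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer.
Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{CGZ} F. Calegari, S. Garoufalidis and D. Zagier, \emph{Bloch groups,
algebraic $K$-theory, units, and Nahm's conjecture}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{56} (2023), 383--426.

\bibitem{CasselsIV} J.\,W.\,S. Cassels, \emph{Arithmetic on curves of genus 1,
IV}, J. reine angew. Math. \textbf{211} (1962), 95--112.

\bibitem{CasselsVIII} J.\,W.\,S. Cassels, \emph{Arithmetic on curves of genus
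1, VIII}, J. reine angew. Math. \textbf{217} (1965), 180--199.

\bibitem{Cremona} J.\,E. Cremona, \emph{Elliptic curve data},
\url{https://johncremona.github.io/ecdata/}.

\bibitem{CM} B. Creutz and R.\,L. Miller, \emph{Second isogeny descents and the
Birch and Swinnerton-Dyer conjectural formula}, J. Algebra \textbf{372} (2012),
673--701; arXiv:1105.4018.

\bibitem{FisherJEMS} T. Fisher, \emph{Some examples of 5 and 7 descent for
elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem{FisherCTP} T. Fisher, \emph{The Cassels-Tate pairing and the Platonic
solids}, J. Number Theory \textbf{98} (2003), 105--155.

\bibitem{GJPST} G. Grigorov, A. Jorza, S. Patrikis, W. Stein and
C. Tarni\c{t}\u{a}, \emph{Computational verification of the Birch and
Swinnerton-Dyer conjecture for individual elliptic curves}, Math. Comp.
\textbf{78} (2009), 2397--2425.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of
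$L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Kolyvagin} V.\,A. Kolyvagin, \emph{Euler systems}, The Grothendieck
Festschrift II, Birkh\"auser, 1990, 435--483.

\bibitem{LW} T. Lawson and C. Wuthrich, \emph{Vanishing of some Galois
cohomology groups for elliptic curves}, Elliptic curves, modular forms and
Iwasawa theory, Springer, 2016, 373--399; arXiv:1505.02940.

\bibitem{MN} A. Matar and J. Nekov\'a\v{r}, \emph{Kolyvagin's result on the
vanishing of $\Sha(E/K)[p^\infty]$ and its consequences for anticyclotomic
Iwasawa theory}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 455--501.

\bibitem{Miller} R.\,L. Miller, \emph{Proving the Birch and Swinnerton-Dyer
conjecture for specific elliptic curves of analytic rank zero and one}, LMS J.
Comput. Math. \textbf{14} (2011), 327--350; arXiv:1010.2431.

\bibitem{MillerStoll} R.\,L. Miller and M. Stoll, \emph{Explicit isogeny
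descent on elliptic curves}, Math. Comp. \textbf{82} (2013), 513--529.

\bibitem{Milne} J.\,S. Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{OpenAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low
Selmer corank}, preprint, October 2026, \url{github.com/openai/math}.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Sharifi} R. Sharifi, \emph{Massey products and ideal class groups},
J. reine angew. Math. \textbf{603} (2007), 1--33.

\bibitem{Silverman} J.\,H. Silverman, \emph{The arithmetic of elliptic curves},
2nd ed., Springer, 2009.

\bibitem{Wiles} A. Wiles, \emph{Modular elliptic curves and Fermat's last
theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem{Wuthrich} C. Wuthrich, \emph{On the integrality of modular symbols and
Kato's Euler system for elliptic curves}, Doc. Math. \textbf{19} (2014),
381--402.

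\end{thebibliography}

\end{document}
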